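\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\fb}{\mathbf f}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Fab}{\mathbf F_{\rm AB}}
\newcommand{\Ea}{\mathrm E_{\rm AB}}
\newcommand{\Ee}{\mathrm E_\varepsilon}
\newcommand{\lab}{\lambda_{\rm AB}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The Aharonov-Bohm limit by truncation]{The Aharonov-Bohm limit in the Ginzburg-Landau model by a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: 35B40, 35P15, 35Q56}

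\begin{document}

\begin{abstract}
Kachmar and Pan proved that the Ginzburg-Landau ground state energy of a shrinking magnetic step converges to that of the Aharonov-Bohm potential. We give a one-page proof. Capping the modulus of the order parameter by a logarithmic cut-off turns a configuration of either model into a configuration of the other, at an explicit cost that does not depend on the flux. No minimizer, equation or compactness argument is needed. The same truncation gives short proofs of their theorems on the normal state and on the lowest eigenvalue, and shows that one fixed magnetic step produces infinitely many Little-Parks oscillations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Little-Parks experiment \cite{LP}, the transition between the superconducting and normal states is not monotone in the applied flux. Within the Ginzburg-Landau model, this behavior has been established for non-uniform fields in \cite{FP} and for the Aharonov-Bohm potential on a disc in \cite{KP19}. Kachmar and Pan \cite{KP} then treated general simply connected domains. Their central result derives the Aharonov-Bohm energy from the energy of a field concentrated on a small disc. For the linear operator in the plane, a limit of this kind had been studied by Tamura \cite{T}.

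The only proof of their result that we know of is the original one. Its lower bound rests on elliptic estimates for minimizers and on the extraction of convergent subsequences. Its upper bound rests on the existence of an Aharonov-Bohm minimizer and on a magnetic Hardy inequality, with a separate construction for integer flux, where that inequality degenerates. We obtain both bounds, for every flux, from one pointwise inequality. No result of \cite{KP} is used in our proofs.

\subsection{The Ginzburg-Landau model}
As in \cite{KP}, we assume that:
\begin{itemize}
\item $\Omega\subset\R^2$ is a bounded, simply connected domain of class $C^2$, containing $0$;
\item the Ginzburg-Landau parameter $\kappa>0$ is fixed.
\end{itemize}
We choose $\eps_0\in(0,1)$ such that the disc $D(0,\eps_0)$ lies in $\Omega$. We write $\Omega^*=\Omega\setminus\{0\}$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $(r,\theta)$ for the polar coordinates.

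\subsection{Aharonov-Bohm potential and magnetic steps}
For $\eps\in[0,\eps_0)$, let
\[
\Fb_\eps(x)=\frac{(-x_2,x_1)}{2\pi\max(|x|,\eps)^2}\,.
\]
Then $\Fab:=\Fb_0$ is the Aharonov-Bohm potential. For $\eps>0$, $\Fb_\eps$ generates the magnetic step $\curl\Fb_\eps=(\pi\eps^2)^{-1}\mathbf 1_{D(0,\eps)}$, and it agrees with $\Fab$ outside $D(0,\eps)$.

Let $h\in\R$. Following \cite[Def.~2.1]{KP}, the space $H^1_{h\Fb_\eps}(\Omega;\C)$ consists of those $\psi\in L^2(\Omega;\C)$ for which the distribution $(\nabla-ih\Fb_\eps)\psi$ on $\Omega^*$ is square integrable. For $\eps>0$ this space is $H^1(\Omega;\C)$, because a point is removable for $H^1$. The functional is
\begin{equation}\label{eq:GL}
\mathcal E_{h,\eps}(\psi,\Ab)=\int_\Omega\Big(|(\nabla-ih\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+h^2|\curl(\Ab-\Fb_\eps)|^2\Big)dx\,.
\end{equation}
Its infimum over $H^1_{h\Fb_\eps}(\Omega;\C)\times(H^1(\Omega;\R^2)+\Fb_\eps)$ is denoted by $\Ee(h)$, and $\Ea(h):=\mathrm E_0(h)$.

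\subsection{From magnetic steps to Aharonov-Bohm}
The main theorem is \cite[Thm.~1.1]{KP}, to which we add a rate that is uniform in $h$.

\begin{thm}\label{thm:main}~
\begin{enumerate}
\item For every $h\in\R$ and $\eps\in(0,\eps_0)$,
\[
|\Ee(h)-\Ea(h)|\le\frac{4\pi}{|\ln\eps|}+\frac{\pi\kappa^2\eps}2\,.
\]
In particular, $\Ee(h)\to\Ea(h)$ as $\eps\to0_+$.
\item $\Ea(h+2\pi)=\Ea(h)$ for every $h\in\R$.
\item For $h\in2\pi\Z$, we have $\Ea(h)=-\frac{\kappa^2}2|\Omega|$, and $(e^{i\frac h{2\pi}\theta},\Fab)$ minimizes $\mathcal E_{h,0}$.
\end{enumerate}
\end{thm}

The proof combines two classical devices. One is the logarithmic cut-off, which expresses that a point has zero capacity and is the usual tool for domains with small holes \cite{RT,C,AFHL}. A power cut-off plays a similar role in the trial state of \cite{KP} for integer flux. The other is the truncation of $|\psi|$ at height $1$, familiar from the bound $|\psi|\le1$ in superconductivity \cite{DGP,FH}. We use the cut-off as the \emph{height} of the truncation, instead of multiplying by it. There is then no cross term in the energy, so nothing needs to be known about $\psi$ in advance. For non-negative functions and no magnetic field, this is the standard bound $|\nabla\min(f,g)|^2\le|\nabla f|^2+|\nabla g|^2$.

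\subsection{Transition to the normal state}
We also reprove the other three theorems of \cite{KP}. They are not needed for Theorem~\ref{thm:main}. A critical point of \eqref{eq:GL} is called \emph{normal} if $\psi=0$, and \emph{superconducting} otherwise. Set
\[
q_{h,\eps}(u)=\|(\nabla-ih\Fb_\eps)u\|_2^2\,,\qquad
\lambda_\eps(h)=\inf\{q_{h,\eps}(u):u\in H^1_{h\Fb_\eps}(\Omega;\C),\ \|u\|_2=1\}\,,
\]
and $\lab(h):=\lambda_0(h)$. Let $\lambda^D$ be the lowest Dirichlet eigenvalue of $-\Delta$ in $\Omega$. The constant used in \cite{KP} is
\[
C_*=\frac1{\lambda^D}\Big(2+\frac{|\Omega|^{1/2}}{m_*}\Big)\,,\qquad m_*=\inf\frac{\|\curl\ab\|_2^2}{\|\ab\|_4^2}\,,
\]
where the infimum runs over the non-zero, divergence free $\ab\in H^1(\Omega;\R^2)$ that are tangent to $\partial\Omega$. The next two statements contain \cite[Thms.~1.2 and 1.4]{KP}.

\begin{thm}\label{thm:normal}
Let $h>0$ and $\eps\in[0,\eps_0)$. If
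\[
\kappa^2<(1+1/\lambda^D)^{-2}\lambda_\eps(h)\,,
\]
then $\mathcal E_{h,\eps}$ has only normal critical points. Moreover, $(1+1/\lambda^D)^2\le1+C_*$.
\end{thm}

\begin{thm}\label{thm:ev}~
\begin{enumerate}
\item As $\eps\to0_+$, $\sup_{h\in\R}|\lambda_\eps(h)-\lab(h)|=O(|\ln\eps|^{-1/2})$.
\item The function $\lab$ is continuous and $2\pi$-periodic, and
\[
0=\lab(0)<\lab(h)\le\lab(\pi)\qquad(0<h<2\pi)\,.
\]
\end{enumerate}
\end{thm}

\subsection{Lack of strong diamagnetism}
The last statement contains \cite[Cor.~1.5 and Thm.~1.7]{KP}. The argument there fixes $n$ before choosing $\eps$. Here one value of $\eps$ serves for all $n$.

\begin{thm}\label{thm:osc}~
\begin{enumerate}
\item For all sufficiently small $\eps>0$, the function $\lambda_\eps$ is not monotone on any half-line.
\item Let $\kappa^2<(1+1/\lambda^D)^{-2}\lab(\pi)$. There is $\eps_1>0$ such that, for all $\eps\in[0,\eps_1)$ and all integers $n\ge1$:
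\begin{enumerate}
\item for even $n$, the minimizers of $\mathcal E_{n\pi,\eps}$ are superconducting;
\item for odd $n$, the critical points of $\mathcal E_{n\pi,\eps}$ are normal.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{Truncation in the magnetic Sobolev space}

\subsection{A pointwise inequality}
Given $\psi:\Omega\to\C$ and $\chi:\Omega\to[0,\infty)$, define
\[
T_\chi\psi=\begin{cases}\psi&\text{where }|\psi|\le\chi\,,\\ \chi\,\psi/|\psi|&\text{where }|\psi|>\chi\,.\end{cases}
\]
We use two textbook facts (see \cite[Ch.~7]{GT}). A Lipschitz function of finitely many $H^1_{\rm loc}$ functions is in $H^1_{\rm loc}$, as one sees on difference quotients. Two functions in $W^{1,1}_{\rm loc}$ have the same gradient a.e.\ on the set where they are equal.

\begin{lem}\label{lem:T}
Let $\psi\in H^1_{\rm loc}(\Omega^*;\C)$ and $\fb\in L^2_{\rm loc}(\Omega^*;\R^2)$, and let $\chi\ge0$ be Lipschitz. Then $T_\chi\psi\in H^1_{\rm loc}(\Omega^*;\C)$ and
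\begin{equation}\label{eq:T}
|(\nabla-i\fb)T_\chi\psi|^2\le|(\nabla-i\fb)\psi|^2+|\nabla\chi|^2\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
The projection of $z\in\C$ onto the disc $\{|\zeta|\le t\}$ is $1$-Lipschitz in each of $z$ and $t$. Hence $T_\chi\psi\in H^1_{\rm loc}$. On $\{|\psi|\le\chi\}$ we have $T_\chi\psi=\psi$, and \eqref{eq:T} is clear.

For a constant $\delta>0$, let $w=\delta^{-1}T_\delta\psi\in H^1_{\rm loc}$. On the set $S_\delta=\{|\psi|>\max(\chi,\delta)\}$,
\[
|w|=1\,,\qquad\psi=|\psi|\,w\,,\qquad T_\chi\psi=\chi\,w\,.
\]
On this set $2\re\big(\overline w\,(\nabla-i\fb)w\big)=\nabla|w|^2=0$ a.e. So, both for $\rho=|\psi|$ and for $\rho=\chi$,
\[
|(\nabla-i\fb)(\rho w)|^2=|\nabla\rho|^2+\rho^2|(\nabla-i\fb)w|^2\quad\text{a.e. on }S_\delta\,.
\]
As $\chi<|\psi|$ there, \eqref{eq:T} holds on $S_\delta$. The sets $S_{1/k}$, $k\ge1$, cover $\{|\psi|>\chi\}$.
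\end{proof}

\subsection{Exchanging the two potentials}
For $\eps\in(0,\eps_0)$, let
\[
\chi_\eps(x)=\begin{cases}0&\text{if }|x|\le\eps\,,\\ 2\ln(|x|/\eps)/|\ln\eps|&\text{if }\eps<|x|<\sqrt\eps\,,\\ 1&\text{if }|x|\ge\sqrt\eps\,,\end{cases}
\qquad\text{so that}\qquad\int_{\R^2}|\nabla\chi_\eps|^2dx=\frac{4\pi}{|\ln\eps|}\,.
\]
From now on, $(\sigma,\tau)$ stands for either of the pairs $(0,\eps)$ and $(\eps,0)$.

\begin{lem}\label{lem:swap}
Let $\psi\in H^1_{h\Fb_\sigma}(\Omega;\C)$, $\ab\in H^1(\Omega;\R^2)$ and $M>0$. Then $v=T_{M\chi_\eps}\psi$ vanishes on $D(0,\eps)$, belongs to $H^1(\Omega;\C)$ and to $H^1_{h\Fb_\tau}(\Omega;\C)$, and satisfies
\[
\|(\nabla-ih\Fb_\tau-i\ab)v\|_2^2\le\|(\nabla-ih\Fb_\sigma-i\ab)\psi\|_2^2+\frac{4\pi M^2}{|\ln\eps|}\,.
\]
\end{lem}

\begin{proof}
Since $\Fb_\sigma$ is locally bounded in $\Omega^*$, we have $\psi\in H^1_{\rm loc}(\Omega^*;\C)$. Since $|v|\le M\chi_\eps$, the functions $\Fb_\sigma v$ and $\Fb_\tau v$ are equal and bounded. Now \eqref{eq:T} with $\fb=h\Fb_\sigma$ shows that $\nabla v\in L^2$, so $v$ lies in both spaces. Integrating \eqref{eq:T} with $\fb=h\Fb_\sigma+\ab$ gives the inequality.
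\end{proof}

\section{Proof of the main theorem}

For $\psi\in H^1_{h\Fb_\eps}(\Omega;\C)$ and $\ab\in H^1(\Omega;\R^2)$, put
\[
\mathcal G_{h,\eps}(\psi,\ab)=\int_\Omega\Big(|(\nabla-ih\Fb_\eps-i\ab)\psi|^2+\frac{\kappa^2}2(1-|\psi|^2)^2+|\curl\ab|^2\Big)dx\ \ge0\,.
\]
With $\ab=h(\Ab-\Fb_\eps)$, we have $\mathcal E_{h,\eps}(\psi,\Ab)=\mathcal G_{h,\eps}(\psi,\ab)-\frac{\kappa^2}2|\Omega|$. Therefore
\begin{equation}\label{eq:G}
\Ee(h)=\inf\mathcal G_{h,\eps}-\frac{\kappa^2}2|\Omega|\,.
\end{equation}
This includes $h=0$, where $\psi=1$ shows that both sides equal $-\frac{\kappa^2}2|\Omega|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]~

\noindent\emph{Convergence.} Take any configuration $(\psi,\ab)$ for $\mathcal G_{h,\sigma}$, and let $v=T_{\chi_\eps}\psi$. At each point, $|v|$ equals $|\psi|$ or $\chi_\eps$. Thus
\[
(1-|v|^2)^2\le(1-|\psi|^2)^2+\mathbf 1_{D(0,\sqrt\eps)}\,.
\]
By Lemma~\ref{lem:swap} with $M=1$, the pair $(v,\ab)$ is a configuration for $\mathcal G_{h,\tau}$, and
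\[
\mathcal G_{h,\tau}(v,\ab)\le\mathcal G_{h,\sigma}(\psi,\ab)+\frac{4\pi}{|\ln\eps|}+\frac{\pi\kappa^2\eps}2\,.
\]
Take the infimum over $(\psi,\ab)$. By \eqref{eq:G}, the two choices of $(\sigma,\tau)$ give the two inequalities in (1).

\medskip\noindent\emph{Periodicity.} We use the usual change of gauge, as in \cite{KP}. On $\Omega^*$ we have $\nabla e^{i\theta}=2\pi i\,\Fab e^{i\theta}$, hence
\begin{equation}\label{eq:gauge}
\big(\nabla-i(h+2\pi)\Fab\big)(e^{i\theta}\psi)=e^{i\theta}(\nabla-ih\Fab)\psi\,.
\end{equation}
So $(\psi,\ab)\mapsto(e^{i\theta}\psi,\ab)$ is a bijection between the configurations of $\mathcal G_{h,0}$ and those of $\mathcal G_{h+2\pi,0}$, and it preserves the energy. This proves (2).

\medskip\noindent\emph{Integer flux.} For $n\in\Z$, \eqref{eq:gauge} gives $\mathcal G_{2\pi n,0}(e^{in\theta},0)=\mathcal G_{0,0}(1,0)=0$. Since $\mathcal G_{2\pi n,0}\ge0$, this proves (3).
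\end{proof}

\section{Proof of the oscillation theorems}

Let $u\in H^1_{h\Fb_\eps}(\Omega;\C)$. The diamagnetic inequality \cite[Thm.~7.21]{LL} states that $\big|\nabla|u|\big|\le|(\nabla-ih\Fb_\eps)u|$ a.e.\ in $\Omega^*$. Thus $|u|\in H^1(\Omega^*)=H^1(\Omega)$, and by the Sobolev embedding,
\begin{equation}\label{eq:dia}
\big\|\nabla|u|\big\|_2^2\le q_{h,\eps}(u)\,,\qquad\|u\|_4^2\le C\big(q_{h,\eps}(u)+\|u\|_2^2\big)\,.
\end{equation}
In this section, $C$ denotes constants that are independent of $h$, $\eps$ and $u$.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
As in \cite{GP,KP}, we use $\psi$ as a trial function for the eigenvalue. Let $(\psi,\ab)$ be a critical point of $\mathcal G_{h,\eps}$.

\medskip\noindent\emph{Step 1. Choice of gauge.} Let $\phi\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $\Delta\phi=\curl\ab$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. By simple connectivity, $\ab=\nabla^\perp\phi+\nabla g$ with $g\in H^2(\Omega)$. Multiplication by $e^{-ig}$ preserves $H^1_{h\Fb_\eps}(\Omega;\C)$, by \eqref{eq:dia}. Passing to the critical point $(e^{-ig}\psi,\ab-\nabla g)$, we may assume that $\ab=\nabla^\perp\phi$. Then $\|\ab\|_2^2=-\int_\Omega\phi\,\curl\ab\,dx$ and $\lambda^D\|\phi\|_2^2\le\|\ab\|_2^2$, whence
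\begin{equation}\label{eq:curl}
\lambda^D\|\ab\|_2^2\le\|\curl\ab\|_2^2\,.
\end{equation}

\noindent\emph{Step 2. The variation in $\psi$.} Let $P=\nabla-ih\Fb_\eps-i\ab$. For all $\varphi\in H^1_{h\Fb_\eps}(\Omega;\C)$,
\[
\re\int_\Omega P\psi\cdot\overline{P\varphi}\,dx=\kappa^2\re\int_\Omega(1-|\psi|^2)\psi\overline\varphi\,dx\,.
\]
The choice $\varphi=\psi$ gives $\|P\psi\|_2\le\kappa\|\psi\|_2$. By Lemma~\ref{lem:T} with $\chi=1$, the choice $\varphi=\psi-T_1\psi$ is allowed, and $|PT_1\psi|\le|P\psi|$ makes the left side non-negative. The right side is then $\kappa^2\int_\Omega(1-|\psi|^2)|\psi|(|\psi|-1)_+\,dx$. Hence $|\psi|\le1$.

\medskip\noindent\emph{Step 3. The variation in $\ab$.} Differentiating $\mathcal G_{h,\eps}(\psi,t\ab)$ at $t=1$ gives $\|\curl\ab\|_2^2=\re\int_\Omega i\psi\,\ab\cdot\overline{P\psi}\,dx$. By $|\psi|\le1$ and \eqref{eq:curl},
\[
\lambda^D\|\ab\psi\|_2^2\le\|\curl\ab\|_2^2\le\|\ab\psi\|_2\|P\psi\|_2\,.
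\]
So $\|\ab\psi\|_2\le\|P\psi\|_2/\lambda^D$, and the triangle inequality yields
\[
\lambda_\eps(h)^{1/2}\|\psi\|_2\le\|P\psi\|_2+\|\ab\psi\|_2\le(1+1/\lambda^D)\,\kappa\|\psi\|_2\,.
\]
Under the hypothesis on $\kappa$, this forces $\psi=0$.

\medskip\noindent\emph{Step 4. The constants.} Let $\phi_1$ be a real Dirichlet ground state. The field $\mathbf b=\nabla^\perp\phi_1$ is admissible for $m_*$, and
\[
\|\curl\mathbf b\|_2^2=\lambda^D\|\mathbf b\|_2^2\le\lambda^D|\Omega|^{1/2}\|\mathbf b\|_4^2\,.
\]
Thus $|\Omega|^{1/2}/m_*\ge1/\lambda^D$, which is equivalent to $1+C_*\ge(1+1/\lambda^D)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]~

\noindent\emph{Step 1. Uniform convergence.} Fix a closed disc $B\subset\Omega^*$, a smooth branch of $\theta$ on $B$, and a non-zero smooth function $\varphi$ supported in $B$. The trial function $e^{ih\theta/2\pi}\varphi$ shows that $\lambda_\sigma(h)\le\Lambda:=\|\nabla\varphi\|_2^2/\|\varphi\|_2^2$, for all $h$ and all small $\eps$.

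Let $\|u\|_2=1$ and $q_{h,\sigma}(u)\le\Lambda+1$. By \eqref{eq:dia}, $\|u\|_4\le C$. Take $M=|\ln\eps|^{1/4}$ and $v=T_{M\chi_\eps}u$. Then $v=u$ outside the set $S=D(0,\sqrt\eps)\cup\{|u|>M\}$, and
\[
|S|\le\pi\eps+M^{-4}\|u\|_4^4\le C|\ln\eps|^{-1}\,.
\]
H\"older's inequality gives $\|v\|_2^2\ge1-\|u\|_4^2|S|^{1/2}\ge1-C|\ln\eps|^{-1/2}$. Together with Lemma~\ref{lem:swap} for $\ab=0$, this shows that, for small $\eps$,
\begin{equation}\label{eq:R}
\lambda_\tau(h)\le\frac{q_{h,\tau}(v)}{\|v\|_2^2}\le q_{h,\sigma}(u)+C|\ln\eps|^{-1/2}\,.
\end{equation}
Taking the infimum over $u$, for both choices of $(\sigma,\tau)$, proves (1).

Note that $q_{h,0}(v)=q_{h,\eps}(v)$. So \eqref{eq:R} with $\sigma=0$ and $\eps\to0_+$ also shows that $\lab(h)$ can be computed with functions in $H^1(\Omega;\C)$ that vanish near $0$. By density, these may be taken in $C^\infty(\overline\Omega;\C)$.

\medskip\noindent\emph{Step 2. Continuity and periodicity.} For $\eps>0$, the triangle inequality gives
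\[
|\lambda_\eps(h)^{1/2}-\lambda_\eps(h')^{1/2}|\le\|\Fb_\eps\|_\infty|h-h'|\,.
\]
By Step 1, $\lab$ is thus a uniform limit of continuous functions. It is periodic by \eqref{eq:gauge}, and constant trial functions give $\lab(0)=0$.

\medskip\noindent\emph{Step 3. Positivity.} Let $\alpha=\operatorname{dist}(h/2\pi,\Z)>0$ and $D=D(0,\eps_0)$. Expanding in Fourier series on circles, as in \cite{LW}, we find
\[
q_{h,0}(u)\ge\int_D r^{-2}\Big|\Big(\partial_\theta-\frac{ih}{2\pi}\Big)u\Big|^2dx\ge\frac{\alpha^2}{\eps_0^2}\int_D|u|^2dx\,.
\]
The Poincar\'e inequality and \eqref{eq:dia} now give
\[
\|u\|_2^2\le C\Big(\big\|\nabla|u|\big\|_2^2+\int_D|u|^2dx\Big)\le C(1+\eps_0^2\alpha^{-2})\,q_{h,0}(u)\,.
\]
Hence $\lab(h)>0$.

\medskip\noindent\emph{Step 4. The maximum.} We adapt the half-flux argument of Helffer, M.~and T.~Hoffmann-Ostenhof, and Owen \cite{HOOO}, applying it to trial functions. Let $u\in C^\infty(\overline\Omega;\C)$ be non-zero and vanish near $0$. By Step 1, it suffices to prove that $\lab(h)\le q_{\pi,0}(u)/\|u\|_2^2$.

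By \eqref{eq:gauge}, the antilinear involution $Ku=e^{i\theta}\overline u$ preserves $q_{\pi,0}$ and $\|\cdot\|_2$. The functions $u_1=\frac12(u+Ku)$ and $u_2=\frac i2(u-Ku)$ are fixed by $K$. The parallelogram law gives
\[
q_{\pi,0}(u)=q_{\pi,0}(u_1)+q_{\pi,0}(u_2)\,,\qquad\|u\|_2^2=\|u_1\|_2^2+\|u_2\|_2^2\,.
\]
We may therefore assume that $Ku=u$.

Then $e^{i\theta}=(u/|u|)^2$ on the open set $U=\{x\in\Omega:u(x)\ne0\}$. So every loop in $U$ has an even winding number about $0$. A simple closed polygon has winding number $0$ or $\pm1$, hence $0$ if it lies in $U$. Every closed polygon splits into simple ones and retraced segments. Consequently $\theta$ has a smooth branch on $U$.

Put $v=e^{i(h-\pi)\theta/2\pi}u$ on $U$, and $v=0$ elsewhere. This function is continuous, and its gradient is bounded on $U=\{v\ne0\}$. It is therefore locally Lipschitz, with $\nabla v=0$ a.e.\ outside $U$. Finally, $|v|=|u|$ and $|(\nabla-ih\Fab)v|=|(\nabla-i\pi\Fab)u|$ a.e. Testing $\lab(h)$ with $v$ completes the proof.
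\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
By Theorem~\ref{thm:ev}, as $\eps\to0_+$, $\lambda_\eps(n\pi)$ tends to $0$ for even $n$ and to $\lab(\pi)>0$ for odd $n$, uniformly in $n$. This gives (1) and, with Theorem~\ref{thm:normal}, also (2b).

By Theorem~\ref{thm:main}, for small $\eps\ge0$ we have $\Ee(n\pi)<0$ for all even $n$. Configurations with $\psi=0$ have non-negative energy, so (2a) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena. Spectral stability under removal of small capacity sets and applications to Aharonov-Bohm operators. arXiv:1611.06750.

\bibitem{C} G. Courtois. Spectrum of manifolds with holes. {\it J. Funct. Anal.} {\bf 134} (1995), 194--221.

\bibitem{DGP} Q. Du, M.D. Gunzburger, J.S. Peterson. Analysis and approximation of the Ginzburg-Landau model of superconductivity. {\it SIAM Rev.} {\bf 34} (1992), 54--81.

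\bibitem{FH} S. Fournais, B. Helffer. {\it Spectral methods in surface superconductivity}. Birkh\"auser, Boston, 2010.

\bibitem{FP} S. Fournais, M. Persson Sundqvist. Lack of diamagnetism and the Little-Parks effect. {\it Comm. Math. Phys.} {\bf 337} (2015), 191--224.

\bibitem{GT} D. Gilbarg, N.S. Trudinger. {\it Elliptic partial differential equations of second order}. 2nd edition, Springer, Berlin, 1983.

\bibitem{GP} T. Giorgi, D. Phillips. The breakdown of superconductivity due to strong fields for the Ginzburg-Landau model. {\it SIAM J. Math. Anal.} {\bf 30} (1999), 341--359.

\bibitem{HOOO} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, M.P. Owen. Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non-simply connected domains. {\it Comm. Math. Phys.} {\bf 202} (1999), 629--649.

\bibitem{KP19} A. Kachmar, X.B. Pan. Superconductivity and the Aharonov-Bohm effect. {\it C. R. Math.} {\bf 357} (2019), 216--220.

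\bibitem{KP} A. Kachmar, X.B. Pan. Oscillatory patterns in the Ginzburg-Landau model driven by the Aharonov-Bohm potential. arXiv:1909.05223.

\bibitem{LW} A. Laptev, T. Weidl. Hardy inequalities for magnetic Dirichlet forms. In {\it Mathematical results in quantum mechanics (Prague, 1998)}, 299--305. Birkh\"auser, Basel, 1999.

\bibitem{LL} E.H. Lieb, M. Loss. {\it Analysis}. 2nd edition, Amer. Math. Soc., Providence, 2001.

\bibitem{LP} W.A. Little, R.D. Parks. Observation of quantum periodicity in the transition temperature of a superconducting cylinder. {\it Phys. Rev. Lett.} {\bf 9} (1962), 9--12.

\bibitem{RT} J. Rauch, M. Taylor. Potential and scattering theory on wildly perturbed domains. {\it J. Funct. Anal.} {\bf 18} (1975), 27--59.

\bibitem{T} H. Tamura. Norm resolvent convergence to magnetic Schr\"odinger operators with point interactions. {\it Rev. Math. Phys.} {\bf 13} (2001), 465--511.

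\end{thebibliography}
\end{document}
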